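\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\zh}{\hat{\bf z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact law and sharp upper bound for the X-ray yield of a relativistic
charged particle in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The X-ray energy radiated per unit path by a relativistic charge in a
three-dimensional random medium is derived from Maxwell's equations, keeping
absorption and all orders of multiple scattering. In the limit of grains much
larger than $c/\omega_p$ we obtain a closed formula, valid for any grain shapes
and correlations. The yield starts linearly in the Lorentz factor $\gamma$. It
never exceeds
$(e^2/2c^2)\langle\omega_p^2\ln(\omega_p^2/\langle\omega_p^2\rangle)\rangle$,
and it tends to this value for every geometry. A second bound holds at any grain
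size and particle energy. These results exclude the $\gamma^{2.5}$ law proposed
for diffusing pseudophotons and give the law that replaces it.

\medskip\noindent PACS numbers: 41.60.-m, 42.25.Dd, 29.40.-n
\end{abstract}
\maketitle

A fast charge crossing an inhomogeneous dielectric emits X-rays, and the emitted
energy still depends on $\gamma$ when the velocity is indistinguishable from
$c$. This makes the effect useful for particle identification. Foams, fibres and
granular composites all serve as radiators, so one would like to know how much
such a medium can radiate and whether disorder can increase the yield.

The question was raised by a beam test of superconducting Sn spheres dispersed
in wax, in which the number of grains driven normal grew in proportion to
$\gamma$ \cite{Yuan}. Gevorkian, Chen and Hu \cite{GCH} replaced the spheres by
random plates and estimated the contribution of diffusing pseudophotons. They
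predicted a total intensity $I_T\sim\gamma^{2.5}$ and a photon number
$N_T\sim\gamma^{1.5}$, up to a saturation set by the size of the sample. The
mechanism was later pursued at optical frequencies \cite{Gev}.

Conventional transition radiation (TR) theory gives the mean small-angle
spectrum of a stack of independent random plates \cite{GGY}, and it shows that
the yield of a regular stack saturates \cite{Sat}. Three-dimensional disorder is
usually treated by perturbation theory in the density fluctuations \cite{GY,PF}.
Recent work on strong disorder concerns optical emission from multilayers
\cite{Gong}. Shape-independent limits on free-electron radiation are also known
\cite{Yang,Xie}. They are designed for a charge passing at a distance from a
structure, and that of Ref.~\cite{Yang} diverges as the absorption vanishes.

Here we solve the three-dimensional problem in the limit of large grains. Let
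$U({\bf r})=\omega_p^2({\bf r})/c^2$, where $\omega_p$ is the local plasma
frequency, and let $\bar U=\av U$ be its ensemble mean. Let
$u_s=s^{-1}\int_0^sU\,dz$ be its average over a length $s$ of the trajectory. We
show that the X-ray energy radiated per unit path is
\begin{equation}
I(\gamma)=2e^2\gamma\int_0^\infty\frac{ds}{s^2}
\av{\sqrt{u_s}\,J_1\!\Big(\frac{s\sqrt{u_s}}{\gamma}\Big)
-\sqrt U\,J_1\!\Big(\frac{s\sqrt U}{\gamma}\Big)},
\label{law}
\end{equation}
and that, for every geometry and every $\gamma$,
\begin{equation}
I(\gamma)\le\lim_{\gamma\to\infty}I(\gamma)
=I_\infty\equiv\frac{e^2}{2}\av{U\ln\frac{U}{\bar U}} .
\label{bound}
\end{equation}
The limit in which Eq.~(\ref{law}) holds is specified at Eq.~(\ref{limit}). On
the way we obtain a sum rule and a bound, Eqs.~(\ref{fermi}) and (\ref{finite}),
which need no such limit. To our knowledge Eqs.~(\ref{law}) and (\ref{bound}) are
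new even for plates.

Several ingredients are borrowed. The mean loss is computed from the mean field
\cite{RT}, in the Hilbert-space setting used for composites \cite{GP}.
Continuation to imaginary frequency comes from the theory of the density effect
\cite{Fermi}, and analyticity along the light cone from Leontovich
\cite{Leontovich}. The use of Herglotz functions to bound passive systems is
standard \cite{BLG}.

We put $c=1$. The medium fills space and consists of finitely many materials.
Their permittivities obey
\begin{equation}
\epsilon_j(\omega)=1+\int\frac{d\mu_j(\omega')}{\omega'^2-\omega^2},\quad
d\mu_j\ge0,\qquad
\omega^2(1-\epsilon_j)\to U_j=\int d\mu_j>0
\label{eps}
\end{equation}
as $|\omega|\to\infty$ with $\im\omega\ge0$. For real $\omega>0$ we take
$\epsilon_j$ continuous, with $\im\epsilon_j>0$. This covers the plasma formula
with photoabsorption used in Ref.~\cite{GCH}. The materials form a random
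pattern, dilated by a factor $a$ which plays the role of the grain size. We
assume three things about the pattern. It is statistically homogeneous, averages
along the $z$ axis tend to ensemble averages, and this axis meets a finite mean
number of interfaces per unit length. The last condition gives
$\av{|u_s-U|}=O(s)$, where $U=u_0$. Regular stacks are included by shifting them
at random.

The charge moves along $z$ with constant speed $v$. Each Fourier component
$e^{i{\bf p\cdot r}-i\omega t}$ of its current has ${\bf p}=({\bf q},p_z)$ and
$p_z=\omega/v$. It excites the same plane wave multiplied by statistically
homogeneous amplitudes. Such amplitudes form a Hilbert space with norm
$\av{|\psi|^2}^{1/2}$. On it, the gradient with respect to ${\bf r}/a$ is
$i{\bf P}$, where the components of ${\bf P}$ are commuting self-adjoint
operators. By our assumption $P_z$ annihilates only the constants. For an
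operator $O$, the symbol $\av O$ means the average of $O1$. With
${\bf K}={\bf p}+{\bf P}/a$, Maxwell's equations read
\begin{equation}
M({\bf E},{\bf B})\equiv
(\omega\epsilon{\bf E}+{\bf K}\times{\bf B},\;
\omega{\bf B}-{\bf K}\times{\bf E})=(-4\pi i\,{\bf j},\,0).
\end{equation}
Eliminating ${\bf B}$ gives ${\bf E}=4\pi i\omega G{\bf j}$, where
\begin{equation}
G=L^{-1},\qquad L={\bf K}^2-{\bf KK}-\omega^2\epsilon .
\end{equation}
We define $\Phi(\omega,{\bf p})=-\omega^2\av{\zh\cdot G\zh}$. The mean work done
against the field per unit path is then
\begin{equation}
W=e^2\int_{q<Q}\frac{d^2q}{2\pi}\int_{-\infty}^{\infty}d\omega\;w,\qquad
w=-\frac1\pi\im\frac{\Phi}{\omega}\bigg|_{p_z=\omega/v}.
\label{loss}
\end{equation}
Here $Q$ is the usual cutoff of macroscopic electrodynamics. Absorption makes $M$
invertible, and $w$ continuous, at real $\omega\neq0$. Complex conjugation shows
that $w(-\omega,-{\bf q})=w(\omega,{\bf q})$. Equation (\ref{loss}) counts the
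energy of every emitted photon, however often it is scattered and wherever it is
absorbed.

Passivity controls $\Phi$ in two ways. Recall that a Herglotz function $g$ is
analytic with $\im g\ge0$ in the upper half-plane. It has the representation
\begin{equation}
\im g(x+iy)=\beta y+\int\frac{y\,d\mu(t)}{(t-x)^2+y^2},\qquad\beta\ge0,\quad
d\mu\ge0,
\label{herg}
\end{equation}
with $d\mu=\im g\,dt/\pi$ wherever $g$ is continuous on the real axis. If
Herglotz functions converge pointwise, their measures converge against
continuous test functions of compact support.

First let ${\bf p}$ be real and $\im\omega^2>0$. Then
${\bf K}^2-{\bf KK}\ge0$, and Eq.~(\ref{eps}) gives $\im\epsilon\ge0$ and
$\im(\omega^2\epsilon)\ge\im\omega^2$. Since
$-\Phi=\av{\zh\cdot[({\bf K}^2-{\bf KK})/\omega^2-\epsilon]^{-1}\zh}$, we have
\begin{equation}
-\Phi\ \text{is Herglotz in }\omega^2,\qquad\|G\|\le1/\im\omega^2 .
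\label{passA}
\end{equation}
Next let $p_z=\omega/v$ be complex, with $\eta=\im\omega>0$. Equation (\ref{eps})
gives $\im(\omega\epsilon_j)\ge\eta\,\epsilon_j(i|\omega|)$. Completing the
square in ${\bf B}$, we find that the imaginary part of the quadratic form of $M$
is at least
\[
\eta\av{\Gamma|{\bf E}|^2+|{\bf B}-\zh\times{\bf E}/v|^2},\qquad
\Gamma=\min_j\epsilon_j(i|\omega|)-v^{-2}.
\]
Define $\Omega$ by $\min_j\epsilon_j(i\Omega)=v^{-2}$, so that
$\Omega\simeq\gamma\sqrt{U_{\min}}$ at large $\gamma$ and $\Omega=\infty$ at
$v=1$. In the half-disc $|\omega|<\Omega$, $\eta>0$ we have $\Gamma>0$. Hence
$M^{-1}$ is analytic there, and
\begin{equation}
\im(-\Phi/\omega)\ge0,\qquad\|G\|\le1/(|\omega|\eta\Gamma).
\label{passB}
\end{equation}

We now find the high-frequency limits of $\Phi$. Put $\bar\epsilon=\av\epsilon$,
$V=\omega^2(\bar\epsilon-\epsilon)$ and $\Delta=p^2-\omega^2\bar\epsilon$. For
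the uniform medium $\bar\epsilon$, the vector $G\zh$ and the function $\Phi$ are
\begin{equation}
{\bf X}_0=\frac1\Delta\Big(\zh-\frac{p_z{\bf p}}{\omega^2\bar\epsilon}\Big),
\qquad\Phi_0=\frac1{\bar\epsilon}\Big(1-\frac{q^2}{\Delta}\Big).
\label{hom}
\end{equation}
In the random medium $L{\bf X}_0=\zh+V{\bf X}_0$ and $\av V=0$. Using this on
both sides of $G$ gives the exact identity
\begin{equation}
\Phi=\Phi_0-\av{\omega{\bf X}_0\cdot VGV\,\omega{\bf X}_0}.
\label{ident}
\end{equation}
Let $|\omega|\to\infty$ in such a way that $\kappa^2=p_z^2-\omega^2$ has a limit,
$\|G\|$ stays bounded, and $\Delta\to\Delta_0=q^2+\kappa^2+\bar U\neq0$. Then
$V\to U-\bar U$, $\omega{\bf X}_0\to-{\bf q}/\Delta_0$ and
$\Phi_0\to1-q^2/\Delta_0$. It remains to find the limit of $G$ on the vector
${\bf q}(U-\bar U)$. Take any $\psi$ whose ${\bf P}$-spectrum is bounded, and set
\[
{\bf X}={\bf q}\,\psi-\zh\,({\bf q\cdot K})\psi/p_z,\qquad\text{so that}\qquad
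{\bf K\cdot X}=-P_z({\bf q\cdot K})\psi/(ap_z).
\]

If $a$ is fixed, then $a{\bf X}/2p_z\to0$, while
$L(a{\bf X}/2p_z)\to{\bf q}P_z\psi$. Since $G$ is bounded,
$G{\bf q}P_z\psi\to0$. The functions $P_z\psi$ are dense among those of zero
mean, so the last term of Eq.~(\ref{ident}) vanishes in the limit:
\begin{equation}
\Phi\to1-q^2/\Delta_0\qquad(a\ \text{fixed}).
\label{lim1}
\end{equation}

If instead $a\to\infty$ with $p_z/a\to k\ne0$, then ${\bf X}\to{\bf q}\psi$ and
$L{\bf X}\to{\bf q}(A+\kappa^2)\psi$, where
\[
A=q^2+U+2kP_z .
\]
In the two cases used below, $A+\kappa^2$ has a definite real or imaginary part,
and hence a bounded inverse $R$. The functions $(A+\kappa^2)\psi$ are then dense,
and $G{\bf q}\phi\to{\bf q}R\phi$ for every $\phi$. From
$(A+\kappa^2)1=\Delta_0+U-\bar U$ we get
$\av R=\Delta_0^{-1}+\Delta_0^{-2}\av{(U-\bar U)R(U-\bar U)}$. Equation
(\ref{ident}) therefore gives
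\begin{equation}
\Phi\to1-q^2\av{(A+\kappa^2)^{-1}}\qquad(a\to\infty,\ p_z/a\to k).
\label{lim2}
\end{equation}

Two results for arbitrary grain size follow. At $v=1$, the function
$-\Phi/\omega$ is Herglotz in the whole upper half-plane, and its measure is the
loss spectrum $w\,d\omega$. By Eq.~(\ref{passB}), $\|G\|$ stays bounded as
$\omega=iy\to i\infty$, so Eq.~(\ref{lim1}) applies with $\kappa=0$. By
Eq.~(\ref{herg}), $\re\Phi(iy)$ increases with $y$, and its finite limit is the
total mass of the measure. This mass is thus $\bar U/(q^2+\bar U)$, and
\begin{equation}
W(v=1)=W_F\equiv\frac{e^2\bar U}{2}\ln\Big(1+\frac{Q^2}{\bar U}\Big).
\label{fermi}
\end{equation}
This is the Fermi plateau of a uniform medium with the same mean electron
density. No arrangement of the electrons changes it.

For $v<1$ and $\omega=iy$ with $0<y<\Omega$, the operator $L$ coincides with that
of another problem. In it the speed is $1$, the frequency is $iy/v$, and the
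medium is a lossless plasma with $U'=y^2[\epsilon(iy)-v^{-2}]$, where
$0<U'\le U$. The two functions $\Phi$ differ by a factor $v^2$. The monotonicity
just proved did not use absorption, so
\begin{equation}
\re\Phi(iy)\le\bar U/(q^2+\bar U).
\label{imag}
\end{equation}
The variable $\zeta=\omega/(1+\omega^2/\Omega^2)$ maps the half-disc onto the
upper half-plane. It sends $iy$ to $iY$, with $Y=y/(1-y^2/\Omega^2)$. In this
variable Eq.~(\ref{herg}) becomes
\begin{equation}
\Lambda(y)\equiv\frac{\re\Phi(iy)}{1-y^2/\Omega^2}
=\beta Y^2+\int\frac{Y^2\,d\mu(\zeta)}{\zeta^2+Y^2},
\label{disc}
\end{equation}
with $d\mu=w\,d\zeta$ on the image of the diameter. Choose $y=\Omega/2$. For
$|\omega|<\Omega/2$ the kernel is at least $25/34$, and
$d\zeta/d\omega\ge12/25$. Equations (\ref{imag}) and (\ref{disc}) then give
\begin{equation}
W(|\omega|<\Omega/2)\le\tfrac{34}{9}\,W_F
\label{finite}
\end{equation}
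for every speed, grain size and geometry. The band widens in proportion to
$\gamma$, but the bound on the energy lost in it does not depend on $\gamma$.

We turn to large grains, for which the X-rays separate from the ionization loss.
Ionization takes place at atomic frequencies, whereas the radiation moves to
frequencies proportional to $a$. We let $\gamma$ grow in proportion to $a$ and
give the beam an arbitrarily narrow spread. Precisely, $\xi=(a/\gamma v)^2$ has a
fixed smooth probability density $f$ with compact support in $(0,\xi_0)$, and
$[\cdots]_f$ denotes the average over it. The statement to be proved is
\begin{equation}
\lim_{Q\to\infty}\ \lim_{\omega_1\to\infty}\ \lim_{a\to\infty}\
\big[W(|\omega|>\omega_1)\big]_f=\big[I\big]_f .
\label{limit}
\end{equation}
The innermost limit may be read as either the upper or the lower limit. The right
side is given by Eq.~(\ref{law}), which depends on $\gamma$ and $a$ only through
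$\gamma/a$. It vanishes for a uniform medium, so it contains no ordinary
ionization. This limit lies in the diffusion regime of Ref.~\cite{GCH}, since the
elastic mean free path $l$ defined there grows as $a$ and the absorption length
$l_{in}$ as $a^{3.5}$. We split the frequency range at $\delta a$, with $\delta$
small.

The band $\omega_1<|\omega|<\delta a$ contributes nothing in the limit. Subtract
Eq.~(\ref{disc}) at $y_1=\omega_1$ from the same equation at $y_2=\delta a$. The
kernel becomes
\[
\frac{Y_2^2-Y_1^2}{\zeta^2+Y_2^2}\;\frac{\zeta^2}{\zeta^2+Y_1^2}\ge0 .
\]
When $y_1/y_2$ and $y_2/\Omega$ are small enough, its product with
$d\zeta/d\omega$ exceeds $1/5$ throughout the band. The integral of $w$ over the
band is then at most $5\{\Lambda(\delta a)-\Lambda(\omega_1)\}$.

At $\omega=i\delta a$, Eqs.~(\ref{passB}) and (\ref{lim2}) apply with $k=i\delta$
and $\kappa^2=-\delta^2\xi$. As $\delta\to0$, the operator $A+\kappa^2$ tends to
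$q^2+U$ on the domain of $P_z$, and its inverse stays bounded. Hence
$\lim_a\Lambda(\delta a)\to\av{U/(q^2+U)}$. At the fixed frequency $i\omega_1$,
the term ${\bf P}/a$ drops out of $L$ on a dense set of vectors, and $G$ stays
bounded. So $\Phi$ tends to the average of Eq.~(\ref{hom}) over the separate
materials, at $v=1$. As $\omega_1\to\infty$ this also tends to
$\av{U/(q^2+U)}$. The two terms cancel. Equation (\ref{imag}) bounds both, so the
limits may be taken under the ${\bf q}$ and $\xi$ integrals.

For $\omega>\delta a$ we change variables from $(\omega,\xi)$ to $k=p_z/a$ and
$\kappa^2=v^2k^2\xi$. This gives
\begin{equation}
w\,d\omega\,d\xi=\frac{-\im\Phi}{\pi}\,\frac{dk\,d\kappa^2}{v^4k^3}.
\label{jac}
\end{equation}
At fixed $k$, Eqs.~(\ref{passA}) and (\ref{lim2}) show that the Herglotz
functions $-\Phi$ converge. The limit of their measures is $q^2$ times the
spectral measure of $A$, with $A=-\kappa^2$. The integral of
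$-f\im\Phi/\pi$ over $\kappa^2$ thus tends to $q^2\av{f(-A/k^2)}$.

To justify the remaining integrations, evaluate Eq.~(\ref{ident}) at
$\kappa^2=-i\xi_0k^2$, for $k\ge\delta$ and large $a$. There
$\|G\|\le1/\xi_0k^2$, $|\Delta|\ge\xi_0k^2$ and $1-\bar\epsilon=O(k^{-2})$, while
$V$ and $\omega{\bf X}_0$ are bounded. So $|\im\Phi|\le C/k^2$, with $C$
independent of $k$, $a$ and ${\bf q}$. By Eq.~(\ref{herg}), the measure of the
interval $0<\kappa^2<\xi_0k^2$ is at most $2C\xi_0$. The $k$ integrand in
Eq.~(\ref{jac}) is therefore dominated by a multiple of $k^{-3}$. We let
$a\to\infty$, then $\delta\to0$ by monotone convergence, and add the negative
frequencies. At fixed $Q$ the left side of Eq.~(\ref{limit}) becomes
\begin{equation}
e^2\int_0^{Q^2}q^2\,T\,d(q^2),\qquad
T=\int_0^\infty\frac{dk}{k^3}\av{f(-A/k^2)}.
\label{T}
\end{equation}
Only the density along a line parallel to the trajectory has survived.

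These integrals can be done for arbitrary statistics. We measure $s$ in units of
$a$ for the moment and put $m_s^2=q^2+u_s$. Since $P_z$ generates translations,
$\av{e^{-isA/2k}}=\langle e^{-ism_s^2/2k}\rangle$. Fourier inversion of $f$ gives
\begin{equation}
\av{f(-A/k^2)}=\frac k{2\pi}\re\int_0^\infty ds
\av{\big[e^{-is(m_s^2/k+\xi k)/2}\big]_f}.
\end{equation}
With $m_0$ in place of $m_s$, the right side equals $\av{f(-m_0^2/k^2)}=0$, and
we subtract it. We also insert a factor $e^{-\sigma/k}$ in $T$, which can be
removed by monotone convergence. After the average over $\xi$, the double
integral converges absolutely. With $t=1/k$ and $\tau=\sigma+ism^2/2$, the $k$
integral is
\begin{equation}
\int_0^\infty dt\,e^{-\tau t-is\xi/2t}=\frac{ZK_1(Z)}{\tau},\qquad
Z=\sqrt{2is\xi\tau}.
\end{equation}
For small $s$ its derivative with respect to $m^2$ is $O(1/s)$. The subtracted
integrand is therefore bounded, because $\av{|u_s-U|}=O(s)$. For large $s$ we
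have $|Z|\ge sm\sqrt\xi$ and $\re Z\ge0$. Repeated integration by parts in
$\sqrt\xi$, using $(Z^{n+1}K_{n+1})'=-Z^{n+1}K_n$, then gives decay faster than
any power of $s$. Both estimates are uniform in $\sigma\le1$. We may thus let
$\sigma\to0$ and use $\re K_1(ix)=-(\pi/2)J_1(x)$. With $b=s\sqrt\xi$,
\begin{equation}
T=\int_0^\infty\frac{ds}{s}\av{\Big[\frac{bJ_1(bm_0)}{2m_0}
-\frac{bJ_1(bm_s)}{2m_s}\Big]_f}.
\end{equation}

For $m^2=q^2+u$ and $m_Q^2=Q^2+u$, integration by parts gives
\begin{equation}
\int_0^{Q^2}q^2\,\frac{bJ_1(bm)}{2m}\,d(q^2)
=-\chi_b(u)+m_Q^2J_2(bm_Q)+uJ_0(bm_Q),
\end{equation}
where $\chi_b(u)=2\sqrt u\,J_1(b\sqrt u)/b$. After the average over $\xi$, the
$u$ derivative of the last two terms is bounded by a multiple of $(1+sQ)^{-2}$.
Since $\av{|u_s-U|}=O(s)$, these terms contribute $O(1/Q)$ to Eq.~(\ref{T}). In
the original units $b=s/\gamma$, and what remains is the beam average of
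\begin{equation}
I(\gamma)=e^2\int_0^\infty\frac{db}{b}\av{\chi_b(u_{\gamma b})-\chi_b(U)}.
\label{law2}
\end{equation}
This is Eq.~(\ref{law}), and Eq.~(\ref{limit}) is proved.

The energy dependence in the two extreme regions follows by dominated
convergence, since $\chi_b(u)=u+O(b^2)$ at small $b$ and $\chi_b=O(b^{-3/2})$ at
large $b$. For $\gamma\ll a\omega_p$, the segment $s=\gamma b$ contains one
interface between materials $i$ and $j$ with probability $n_{ij}s+o(s)$, at a
uniformly distributed position. Here $n_{ij}$ is the mean number of such
interfaces per unit path. Using $\int_0^\infty\chi_b(u)\,db=2\sqrt u$, we obtain
\begin{align}
\frac I\gamma&\to2e^2\sum_{i<j}n_{ij}\bigg\{\int_0^1\!\sqrt{U_i+t(U_j-U_i)}\,dt
-\frac{\sqrt{U_i}+\sqrt{U_j}}2\bigg\}\nonumber\\
&=\frac{e^2}3\sum_{i<j}n_{ij}
\frac{(\sqrt{U_i}-\sqrt{U_j})^2}{\sqrt{U_i}+\sqrt{U_j}}.
\label{linear}
\end{align}
This is the known TR of independent interfaces \cite{GY}, which checks the
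normalization. For $\gamma\to\infty$ we have $u_{\gamma b}\to\bar U$, and the
term linear in $u$ cancels at small $b$ because $\av{u_s}=\bar U$. With
$\varphi(x)=2J_1(x)/x$, Frullani's integral gives
\begin{equation}
I\to e^2\av{U\int_0^\infty\frac{db}b
\Big\{\varphi\big(b\sqrt{\bar U}\big)-\varphi\big(b\sqrt U\big)\Big\}}=I_\infty .
\label{plateau}
\end{equation}
At large $Q$, this is the difference between the plateau (\ref{fermi}) of the
mixture and the mean plateau of its constituents. The X-rays carry the energy by
which the first exceeds the second.

It remains to show that interference cannot lift the yield above $I_\infty$ at
finite $\gamma$. For $U_{\min}\le u\le U_{\max}$ define
\[
h_u(s)=\av{\Big(\int_0^s(U-u)\,dz\Big)_+}-s(\bar U-u)_+ ,
\]
where $x_+=\max(x,0)$. This function is nonnegative by Jensen's inequality, and
it is Lipschitz with $h_u(0)=0$. By statistical homogeneity it is subadditive,
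$h_u(s+s')\le h_u(s)+h_u(s')$. Taylor's formula gives
\[
\av{\chi_b(u_s)}-\chi_b(\bar U)=\int du\,\chi_b''(u)\,\frac{h_u(s)}s,\qquad
\chi_b''(u)=-\frac{bJ_1(b\sqrt u)}{2\sqrt u}.
\]
Subtracting Eq.~(\ref{law2}) from Eq.~(\ref{plateau}), we get
\begin{equation}
I_\infty-I(\gamma)=\frac{e^2}{2\gamma}\int_{U_{\min}}^{U_{\max}}\frac{du}{\sqrt u}
\int_0^\infty\frac{J_1(x)}x\,h_u\Big(\frac{\gamma x}{\sqrt u}\Big)dx .
\label{gap}
\end{equation}
The inner integral converges uniformly in $u$, as one integration by parts with
$J_1=-J_0'$ shows. We claim that
\begin{equation}
\int_0^\infty\frac{J_1(x)}x\,h(x)\,dx\ge0
\label{ineq}
\end{equation}
for every nonnegative subadditive Lipschitz function $h$ with $h(0)=0$.

To prove this, put $\theta(x)=2x^{-2}\int_0^xh$. Averaging
$h(x)\le h(y)+h(x-y)$ over $0<y<x$ gives $h(x)\le x\theta(x)$. Hence
$\theta'=2(h-x\theta)/x^2\le0$. Denote the positive zeros of $J_1$ by $j_n$, with
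$j_2=7.016$ and $j_3=10.173$. Since $(J_1/x)'=-J_2/x$,
\[
\int_0^{j_2}\frac{J_1}{x}\,h\,dx=\frac12\int_0^{j_2}\theta\,dH,\qquad
H(x)=\int_0^xyJ_2(y)\,dy=2-2J_0(x)-xJ_1(x).
\]
On $[0,j_2]$ the function $H$ first rises and then falls, because $J_2$ has just
one zero inside this interval. Tabulated values give $H(\pi)=1.714$ and
$H(j_2)=1.400$. So $H\ge0$ on $[0,\pi]$ and $H\ge1.39$ on $[\pi,j_2]$.
Integrating by parts once more,
\begin{equation}
\int_0^{j_2}\frac{J_1}x\,h\,dx
=\frac12\Big\{\theta(j_2)H(j_2)+\int_0^{j_2}H\,(-d\theta)\Big\}
\ge0.69\,\theta(\pi).
\label{head}
\end{equation}

Beyond $j_2$ we write $J_1=\rho\cos\vartheta$, with $\rho^2=J_1^2+Y_1^2$ and
$\vartheta'=2/(\pi x\rho^2)$. The function $x\rho^2$ decreases to $2/\pi$
(Ref.~\cite{Watson}, Sec.~13.74), and it equals $0.641<0.65$ at $x=7$. Pair each
point $x$ of a negative lobe of $J_1$ with the point $\tilde x$ of the preceding
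positive lobe at which $\vartheta$ is smaller by $\pi$. Then
$\pi\le x-\tilde x\le3.21$, and therefore
$h(x)\le h(\tilde x)+3.21\,\theta(\pi)$. Moreover
$(J_1/x)\,dx=(\pi/2)\rho^3\cos\vartheta\,d\vartheta$ and $\rho$ decreases, so the
positive weight at $\tilde x$ exceeds the negative weight at $x$. The total
negative weight is at most
\[
\pi\sum_{n\ge2}\rho^3(j_{2n-1})
\le\pi\,(0.65)^{3/2}\sum_{n\ge0}(j_3+2\pi n)^{-3/2}
\le\frac{(0.65)^{3/2}}{\sqrt{j_3-\pi}}<0.2 ,
\]
where convexity bounds the sum by an integral. The integral beyond $j_2$ is thus
at least $-0.65\,\theta(\pi)$. Together with Eq.~(\ref{head}) this proves
Eq.~(\ref{ineq}), and Eq.~(\ref{gap}) then proves Eq.~(\ref{bound}).

The bound is the best possible for each composition, because every geometry
attains it as $\gamma\to\infty$. It also limits the number of photons above any
frequency $\omega$ to $I_\infty/\hbar\omega$ per unit path. If only the largest
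plasma frequency is prescribed, then
\begin{equation}
I\le\frac{e^2}2\,\bar U\ln\frac{U_{\max}}{\bar U}
\le\frac{e^2U_{\max}}{2\exp(1)}
=68\ \frac{\rm eV}{\rm cm}\,\Big(\frac{\hbar\omega_{p,\max}}{1\ \rm eV}\Big)^2 .
\end{equation}
This value is approached when the densest material fills the fraction
$\exp(-1)\simeq37\%$ of the volume and the rest is a thin gas.

We now put in the parameters of the granular detector, as quoted in
Ref.~\cite{GCH}. The plasma energies are 50~eV for Sn and 20~eV for wax. The
spheres have diameter $a=35\ \mu$m and fill 13\% of the volume. Thus
$a\omega_p/c>3000$, and the trajectory meets $3\times0.13/a\simeq110$ interfaces
per cm. Equation (\ref{linear}) gives $I\simeq3.5\,\gamma$~eV/cm, and
Eq.~(\ref{bound}) gives $I_\infty\simeq45$~keV/cm. The two asymptotes cross at
$\gamma\simeq1.3\times10^4$, while the beam test covered $\gamma$ from
$2\times10^3$ to $2\times10^4$. It therefore probed the linear region and the
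onset of saturation. We have not modelled how the deposited energy switches the
grains, and we do not claim to reproduce the measured counts.

Equation (\ref{finite}) tests the diffusive estimate without any limit. At
$\gamma=2\times10^4$ and $\hbar cQ=2$~keV, it allows at most about 4~MeV/cm below
200~keV, and this figure depends only logarithmically on $Q$. Reference
\cite{GCH} gives a spectral density $(e^2/c)\gamma_m^2l_{in}/l^2$ per unit path,
where $\gamma_m$ is the Lorentz factor in the medium. With the values used there,
this amounts to more than $10^{11}$~eV/cm between 120 and 200~keV alone. Two
steps account for the excess. The estimate uses the longitudinal vector
potential, whereas the amplitude that scatters in Eq.~(\ref{ident}) is the
transverse one, which is smaller by $q/\omega\sim1/\gamma_m$. It also multiplies
the yield by the number of scatterings, although rescattering a photon takes no
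further energy from the charge.

In conclusion, the X-ray yield of a medium with large grains is given by
Eq.~(\ref{law}), with multiple scattering included to all orders. It rises
linearly at first, and then saturates at a sharp upper bound that depends only on
the electron densities and volume fractions. Geometry decides the energy at which
saturation sets in, but cannot raise its level. Equation (\ref{law}) is
asymptotic in $a\omega_p/c$, and we have not estimated the rate of convergence.
All the results concern the bulk yield of a classical charge in uniform motion.
They leave out the outer faces of a sample, bremsstrahlung, and the Compton and
pair-production absorption that violates Eq.~(\ref{eps}) at very high frequency.
Equation (\ref{bound}) could be tested by comparing thick radiators of equal
composition and different microstructure, which should generate the same X-ray
energy per unit path at high $\gamma$.

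\end{document}
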